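\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\repM}{\mathsf M}
\newcommand{\hT}{\widehat T}

\title{\bf Positive bases of surface skein algebras:\\ classification from the periodic Temperley--Lieb category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kauffman bracket skein algebra of a surface of negative Euler characteristic has two well-known bases with structure constants in $\Z_{\ge0}[A^{\pm1}]$, the bracelets and the bands. They are built from the Chebyshev polynomials of the first and second kind. L\^e, Thurston and Yu showed that any sequence of integer polynomials giving such a basis lies between these two, and left open which of the intermediate sequences occur.

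\medskip
We determine all of them, by cutting the surface along curves and using the braid transfer matrices of the periodic Temperley--Lieb category. There are uncountably many. They are given by a digit-by-digit product formula, and include the simple characters of $SL_2$ in every characteristic. For closed surfaces of genus at least two, we also find all the positive bases that are invariant under the mapping class group, with no assumption on their form.
\end{abstract}

\tableofcontents

\section{Introduction}

The skein algebra $\cS(\Sigma)$ of an oriented surface \cite{P91,Tu91} quantises its $SL_2$ character variety, and appears in knot theory, quantum Teichm\"uller theory and the theory of cluster algebras. It is a free module over $\Z[A^{\pm1}]$ with a basis of multicurves. Products in this basis have coefficients of both signs, because a contractible loop has the weight $-A^2-A^{-2}$. A basis is called \emph{positive} if all of its structure constants lie in $\Z_{\ge0}[A^{\pm1}]$. Since the work of Fock and Goncharov \cite{FG06}, positivity has been the main property asked of a canonical basis of $\cS(\Sigma)$. A basic problem is then to know how far this property determines the basis: what are the positive bases of a skein algebra?

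\medskip
The usual candidates are \emph{polynomial bases}, in which $n$ parallel copies of a curve $\gamma$ are replaced by $P_n(\gamma)$, for a fixed sequence of monic polynomials with $\deg P_n=n$. The Chebyshev polynomials $T_n$ and $S_n$ give the \emph{bracelets} and the \emph{bands}. Thurston \cite{T14} proved that the bracelets are positive at $A=1$, and conjectured that this holds for generic $A$. The conjecture is a theorem for the torus \cite{FrG00}, for the one-holed torus and four-holed sphere \cite{B20}, for surfaces with boundary \cite{MQ23}, and most recently for closed surfaces \cite{Pos26}. Queffelec \cite{Q22} proved that the bands are positive on every surface other than the torus. In the opposite direction, L\^e \cite{L18} and L\^e, Thurston and Yu \cite{LTY21} showed that a positive sequence with integer coefficients lies between $(T_n)$ and $(S_n)$, and that $(T_n)$ is the only positive sequence on the torus. On the other surfaces with a non-commutative skein algebra, the two ends of this interval are thus known to be positive. To our knowledge, no further positive sequence was known, and neither was a classification. We give this classification here.

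\medskip
The answer is as follows. Choose integers $\ell_1,\dots,\ell_d\ge2$, with $d \ge 0$, and $k\in\{1,2,\dots,\infty\}$. Set $L_0=1$ and $L_i=\ell_1\cdots\ell_i$, and write each $n\ge0$ as $n=r_1L_0+\dots+r_dL_{d-1}+aL_d$ with $0\le r_i<\ell_i$. We define
\begin{equation}\label{eq:standard}
P_n(z)=\big(S_a-S_{a-2k}\big)\big(T_{L_d}(z)\big)\,\prod_{i=1}^d S_{r_i}\big(T_{L_{i-1}}(z)\big)\,,
\end{equation}
where $S_m=0$ for $m<0$. We also allow an infinite list $\ell_1,\ell_2,\dots$, in which case the first factor is absent. We call these the \emph{standard sequences}. The bracelets and the bands are the cases $d=0$ with $k=1$ and $k=\infty$.

\medskip
Our approach is related to the work of Ikhlef and Morin-Duchesne \cite{IMD25} on fusion. Building on \cite{GL98}, they treat the diagrams on a surface with holes as a family of modules over the periodic Temperley--Lieb category, once for each hole. They sort the diagrams by the number of bridges and the winding at each hole, and show that the braid transfer matrices of the holes act as commuting endomorphisms. We use their language for a surface cut along disjoint curves. Multiplication by one of the curves is then a braid transfer matrix, and its leading part only changes the winding. This structure serves in both directions of the classification. It lets us read the coefficients of a basis element as structure constants, and it carries positivity from a curve to polynomials in this curve.

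\medskip
We prove the following results:
\begin{enumerate}
\item[1)] The standard sequences are characterised by two elementary conditions, which do not involve any surface (Theorem~\ref{thm:sequences}).
\item[2)] On any surface other than the torus, one obtains a positive basis by choosing a standard sequence independently for each isotopy class of curves (Theorem~\ref{thm:existence}).
\item[3)] On any surface of negative Euler characteristic other than the pair of pants, a sequence with coefficients in $\Z[A^{\pm1}]$ is positive if and only if it is standard (Theorem~\ref{thm:polynomial}).
\item[4)] On a closed surface of genus $g\ge2$, the bases in 2) are the only positive bases that are triangular with respect to the multicurves. Moreover, a positive basis invariant under the mapping class group is automatically triangular, up to powers of $A$. The invariant positive bases are therefore parameterised by $\lfloor g/2\rfloor+1$ standard sequences (Theorem~\ref{thm:closed}).
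\end{enumerate}

We remark that the proof of 2) takes Queffelec's theorem as an input, whereas the proofs that there are no other bases do not. The bracelet case of 2) was deduced from the same theorem in \cite{Pos26}, also with the help of fractional Dehn twists, and we claim no novelty for the bracelets or the bands. For the positivity of Laurent expansions, Chebyshev polynomials of curves were treated earlier in \cite{CKKO20}. The shape of \eqref{eq:standard} is that of the tensor product theorems of Steinberg and Lusztig \cite{St63,Lu89}, and 1) is similar in spirit to de Bruijn's classification of number systems \cite{dB56}.

\medskip
In Section~\ref{sec:families}, we review skein algebras, describe the family of modules attached to a curve, and state the results that we take from the literature. In Section~\ref{sec:sequences}, we study the standard sequences. Their characterisation is proven in Appendix~\ref{app:sequences}. We construct the positive bases in Section~\ref{sec:existence} and classify them in Section~\ref{sec:classification}. Section~\ref{sec:conclusion} lists some questions that remain open.

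\section{Skein algebras and families of modules}\label{sec:families}

\subsection{Skein algebras}

\paragraph{Definitions.}
Let $\A=\Z[A^{\pm1}]$ and $\A_+=\Z_{\ge0}[A^{\pm1}]$, and let $\Sigma$ be a compact connected oriented surface. The algebra $\cS=\cS(\Sigma)$ is spanned over $\A$ by the framed links in $\Sigma\times[0,1]$, with the product given by stacking. A crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a contractible loop equals $-A^2-A^{-2}$.

A \emph{curve} is an isotopy class of non-contractible simple closed curves. We denote the geometric intersection number by $i(\cdot,\cdot)$, and say that two curves \emph{cross} if it is non-zero. A \emph{curve system} $\sigma$ is a set of curves no two of which cross. It generates a polynomial subalgebra $\cS_\sigma$ of $\cS$. The monomials $\nu=\prod_{\gamma\in\sigma}\gamma^{\nu_\gamma}$ are the \emph{multicurves}, and they form a basis of $\cS$ \cite{P91}. We write $\rho\le\nu$ if $\rho_\gamma\le\nu_\gamma$ for all $\gamma$. Reflecting $[0,1]$ gives an anti-automorphism of $\cS$ that fixes each multicurve and sends $A$ to $A^{-1}$.

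Smoothing a crossing creates no intersection with a third curve. Hence, if the multicurve $\rho$ appears in the product $\mu\nu$, then
\begin{equation}\label{eq:subadd}
i(\rho,\delta)\le i(\mu,\delta)+i(\nu,\delta)\qquad\text{for every curve }\delta\,.
\end{equation}

\paragraph{Chebyshev polynomials.}
With $z=x+x^{-1}$, we have $T_n(z)=x^n+x^{-n}$ and $S_n(z)=x^n+x^{n-2}+\dots+x^{-n}$. We set $\hT_0=1$, $\hT_n=T_n$ for $n\ge1$, and $S_n=0$ for $n<0$. The generating functions are
\begin{equation}\label{eq:generating}
\sum_{n\ge0}S_n(z)\,t^n=\frac1{1-zt+t^2}\,,\qquad
\sum_{n\ge0}\hT_n(z)\,t^n=\frac{1-t^2}{1-zt+t^2}\,.
\end{equation}

\paragraph{Bases.}
For a basis $\cB$ of $\cS$, we denote by $\cK(\cB)$ the cone of its $\A_+$-linear combinations. The basis is positive if this cone is closed under products. Positivity is unaffected by \emph{rescaling}, namely by multiplying basis elements by powers of $A$.

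A sequence $P=(P_n)_{n\ge0}$ in $\A[z]$ is \emph{normalised} if $P_n$ is monic of degree $n$. Given a normalised sequence $P^\gamma$ for each curve $\gamma$, the elements
\begin{equation}\label{eq:product.basis}
B_\nu=\prod_\gamma P^\gamma_{\nu_\gamma}(\gamma)
\end{equation}
form a basis. A sequence $P$ is \emph{positive on $\Sigma$} if the choice $P^\gamma=P$ for all $\gamma$ gives a positive basis. The bracelets and bands correspond to $P=\hT$ and $P=S$. We call an element \emph{bracelet-positive} if it lies in the cone of the bracelets.

More generally, a basis $\{B_\nu\}$ is \emph{triangular} if each $B_\nu-\nu$ is a linear combination of multicurves $\rho<\nu$. A basis is \emph{natural} if the mapping class group permutes its elements up to powers of $A$.

\subsection{The family of modules attached to a curve}

\paragraph{Diagram spaces.}
As in \cite{GL98,IMD25}, let $\cL(N,N')$ be the span of the non-crossing diagrams on an annulus with $N$ outer and $N'$ inner nodes. Diagrams are composed by nesting, with the loop weight $-A^2-A^{-2}$. A strand joining the two boundary circles is a \emph{bridge}. A \emph{family of modules} is a collection of $\A$-modules $\repM(N)$ on which the diagrams act, compatibly with their composition.

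The \emph{braid transfer matrix} $F\in\cL(N,N)$ consists of a loop around the annulus lying above $N$ radial strands. Let $N>0$. Choosing the smoothing of weight $A$ at every crossing of $F$ gives a rotation by one node, which we denote by $\Omega$. The opposite choice gives $\Omega^{-1}$. In any other term, two adjacent crossings are smoothed differently and some bridges are lost. Thus
\begin{equation}\label{eq:F}
F\equiv A^N\Omega+A^{-N}\Omega^{-1}
\end{equation}
modulo the ideal of $\cL(N,N)$ spanned by the diagrams with fewer than $N$ bridges.

\paragraph{Cutting along a curve.}
Let us remove from $\Sigma$ an annular neighbourhood of a curve $\gamma$. We denote by $\repM_\gamma(N',N)$ the span of the non-crossing diagrams on the remaining surface, with $N$ and $N'$ nodes on the two new boundary circles. It is a family of modules in each of its two arguments. Gluing the annulus back gives maps
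\begin{equation}\label{eq:gluing}
\cL(N,N')\otimes\repM_\gamma(N',N)\to\cS\,,\qquad\lambda\otimes u\mapsto\lambda\cdot u\,,\qquad\text{with}\qquad\gamma\,(\lambda\cdot u)=(F\lambda)\cdot u\,.
\end{equation}

A multicurve $\nu$ with $i(\gamma,\nu)=N>0$ is of the form $\mathbf 1_N\cdot u$, where no arc of $u$ can be pushed into the annulus. We set $\Omega_\gamma^a\nu=\Omega^a\cdot u$ for $a\in\Z$. This fractional Dehn twist is a special case of Luo's product \cite{Luo10}. By the bigon criterion, $\Omega_\gamma^a\nu$ is again a multicurve whose intersection number with $\gamma$ is $N$, and its components that do not cross $\gamma$ are those of $\nu$. In Dehn--Thurston coordinates \cite{PH92} for a pants decomposition containing $\gamma$, the map $\Omega_\gamma$ shifts the twist at $\gamma$ by one unit and fixes the other coordinates. For a curve system $\sigma$, the maps $\Omega^w=\prod_{\gamma\in\sigma}\Omega_\gamma^{w_\gamma}$ therefore define a free action of $\Z^\sigma$ on the multicurves that cross every curve of $\sigma$, and this action preserves the intersection numbers with these curves. We write $i(\sigma,\nu)=\sum_{\gamma\in\sigma}i(\gamma,\nu)$.

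\begin{Proposition}\label{prop:top}
Let $\nu$ be a multicurve with $N_\gamma=i(\gamma,\nu)>0$ for all $\gamma\in\sigma$, and let $f=\sum_vf_v\prod_{\gamma\in\sigma}\hT_{v_\gamma}(\gamma)$ be an element of $\cS_\sigma$. Then
\begin{equation}\label{eq:top}
f\,\nu\equiv\sum_{w\in\Z^\sigma}f_{|w|}\,A^{\sum_\gamma w_\gamma N_\gamma}\;\Omega^w\nu
\end{equation}
modulo multicurves $\rho$ with $i(\sigma,\rho)<i(\sigma,\nu)$, where $|w|=(|w_\gamma|)_{\gamma\in\sigma}$.
\end{Proposition}
\begin{proof}
By \eqref{eq:F}, we have $T_a(F)\equiv A^{aN}\Omega^a+A^{-aN}\Omega^{-a}$. If a diagram $\lambda$ has fewer than $N$ bridges, some core curve of the annulus meets it fewer than $N$ times, so $\lambda\cdot u$ is a multiple of a multicurve $\rho$ with $i(\gamma,\rho)<N$. With \eqref{eq:gluing}, this proves the result for a single curve. In general, we multiply by the factors $\hT_{v_\gamma}(\gamma)$ one at a time. By \eqref{eq:subadd}, none of them increases the intersection number with a curve of $\sigma$.
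\end{proof}

\paragraph{Dual curves.}
Let $\Sigma$ be closed of genus at least two, and $\gamma$ be a curve in a system $\sigma$. We complete $\sigma$ to a pants decomposition. The pants adjacent to $\gamma$ form a one-holed torus or a four-holed sphere with non-contractible boundary. Its multicurves without peripheral components are labelled by slopes $\pm(a,m)\in\Z^2$, and are connected if and only if $a$ and $m$ are coprime. We take $\gamma=(1,0)$ and say that $\delta=(0,1)$ is \emph{dual} to $\gamma$. Then $\Omega_\gamma^a(\delta^m)=(a,m)$. In particular, each $\Omega^a_\gamma\delta$ is a curve that crosses $\gamma$ and no other curve of $\sigma$.

If $\gamma$ is separating, we may also take a neighbourhood of $\gamma$ and of one non-separating arc on each side of it. In this four-holed sphere, the curves $(0,1)$ and $(1,1)$ run once along each arc, and are therefore non-separating in $\Sigma$.

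\subsection{Results from the literature}\label{sec:literature}

We use the following three results.
\begin{enumerate}
\item[(R1)] \cite[Theorem 4.7]{Q22} If $\Sigma$ is not the torus, the basis of bands is positive.
\item[(R2)] \cite[Theorems 2.4 and 2.6]{LTY21} Let $\Sigma$ have positive genus or at least four boundary components, and let $P$ be positive on $\Sigma$. Then $P_1=z$, and each $P_n$ is an $\A_+$-combination of the $\hT_m$. If $P$ has integer coefficients, then each $S_n$ is an $\A_+$-combination of the $P_m$.
\item[(R3)] \cite[Section 5]{LTY21} Set $\kappa=1$ for the one-holed torus and $\kappa=2$ for the four-holed sphere, and let $\gamma=(1,0)$. For $n\ge1$, we have
\begin{equation}\label{eq:lowest}
(n,1)\,(0,1)=A^{-\kappa n}S_n(\gamma)+\big(\text{multicurves times higher powers of }A\big)\,.
\end{equation}
On the four-holed sphere, with boundary curves $\partial_1,\dots,\partial_4$, the case $n=1$ reads
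\begin{equation}\label{eq:four.holes}
(1,1)\,(0,1)=A^{-2}\gamma+A^2\,(1,2)+\partial_1\partial_2+\partial_3\partial_4\,.
\end{equation}
\end{enumerate}
The identities in (R3) remain valid in any surface that contains these subsurfaces with non-contractible boundary, since multicurves are then sent to multicurves.

\section{Standard sequences}\label{sec:sequences}

In this section, all polynomials have integer coefficients. We define the standard sequences recursively, give examples, and state their characterisation.

\paragraph{Definitions.}
For $1\le k\le\infty$, for $\ell\ge2$ and for a normalised sequence $Q$, we define the normalised sequences $U^{(k)}$ and $\Phi_\ell(Q)$ by
\begin{equation}
U^{(k)}_n=S_n-S_{n-2k}\,,\qquad\Phi_\ell(Q)_{b\ell+s}=S_s(z)\,Q_b\big(T_\ell(z)\big)\,,\qquad0\le s<\ell\,.
\end{equation}
Because $T_\ell\circ T_m=T_{\ell m}$, the sequence \eqref{eq:standard} is $\Phi_{\ell_1}\cdots\Phi_{\ell_d}(U^{(k)})$. The terms of $\Phi_{\ell_1}\cdots\Phi_{\ell_d}(Q)$ with $n<L_d$ do not depend on $Q$. An infinite list $\ell_1,\ell_2,\dots$ thus defines a sequence too.

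\paragraph{Examples.}
We have $U^{(1)}=\hT$ and $U^{(\infty)}=S$. Three other standard sequences begin as follows:
\begin{equation}
\begin{array}{c|ccccc}
&P_0&P_1&P_2&P_3&P_4\\\hline
U^{(2)}&1&z&z^2-1&z^3-2z&z^4-3z^2\\
\Phi_2(S)&1&z&z^2-2&z^3-2z&z^4-4z^2+3\\
\Phi_3(S)&1&z&z^2-1&z^3-3z&z^4-3z^2
\end{array}
\end{equation}
For a prime $p$, the list $p,p,p,\dots$ gives the characters of the simple $SL_2$-modules in characteristic~$p$ \cite{St63}. For odd $\ell$, the sequence $\Phi_\ell(S)$ gives the simple characters of Lusztig's quantum group at a primitive $\ell$-th root of unity \cite{Lu89}.

\paragraph{Basic properties.}
We view a polynomial in $z$ as a symmetric Laurent polynomial in $x$, and call it \emph{multiplicity-free} if its coefficients in $x$ are all $0$ or $1$. A polynomial is \emph{$P$-positive} if it is a combination of the $P_n$ with non-negative integer coefficients. We say that a normalised sequence $P$ is \emph{admissible} if
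\begin{enumerate}
\item[(i)] $P_1=z$ and each $P_n$ is multiplicity-free,
\item[(ii)] each product $P_mP_n$ is $P$-positive.
\end{enumerate}
Condition (i) implies that each $P_n$ is $\hT$-positive.

\begin{Proposition}\label{prop:standard}
Each standard sequence $P$ is admissible, and each $S_n$ is $P$-positive. Moreover, distinct parameters give distinct sequences.
\end{Proposition}
\begin{proof}
We start with $U=U^{(k)}$. Condition (i) is clear, and $S_n=\sum_{j\ge0}U_{n-2kj}$. Products of the $S_n$ are sums of the $S_n$, so they are $U$-positive. This gives (ii) if both indices are less than $2k$. For finite $k$, we also have
\begin{equation}
S_{k-1}T_c=\begin{cases}S_{k-1+c}+S_{k-1-c}&0\le c<k\,,\\U_{c+k-1}&c\ge k\,.\end{cases}
\end{equation}
Hence $S_{k-1}f$ is $U$-positive whenever $f$ is $\hT$-positive. For $n\ge2k$, the product $U_mU_n=S_{k-1}(T_{n-k+1}U_m)$ is of this form.

Next, we suppose that $Q$ has the required properties and set $P=\Phi_\ell(Q)$. Since $Q_b$ appears in the $Q$-positive polynomial $z^b$, its exponents have the parity of $b$. The exponents of $Q_b(T_\ell)$ are thus at least $2\ell$ apart, and (i) follows. The identity
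\begin{equation}
S_{b\ell+s}=S_s\,S_b(T_\ell)+S_{\ell-2-s}\,S_{b-1}(T_\ell)\,,\qquad0\le s<\ell\,,
\end{equation}
shows that $S_n\,f(T_\ell)$ is $P$-positive for every $n$ and every $Q$-positive $f$. This gives the claim on $S_n$, as well as (ii). For an infinite list, each condition involves finitely many terms and so follows from the finite case.

Finally, $\Phi_\ell(Q)$ first differs from $S$ at the index $\ell$, where it continues with $T_\ell$ and $zT_\ell$. It also determines $Q$. The sequence $U^{(k)}$ first differs from $S$ at the index $2k$, where it equals $S_{2k}-1$. This is $T_{2k}$ only for $k=1$, and in this case the next term is $T_3\ne zT_2$. The parameters can therefore be read off one after the other.
\end{proof}

\begin{Theorem}\label{thm:sequences}
A normalised sequence is admissible if and only if it is standard.
\end{Theorem}

\noindent The remaining implication is proven in Appendix~\ref{app:sequences}.

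\section{Construction of positive bases}\label{sec:existence}

\begin{Theorem}\label{thm:existence}
Let $\Sigma$ be a surface other than the torus, and let $P^\gamma$ be a standard sequence for each curve $\gamma$. Then the basis \eqref{eq:product.basis} is positive.
\end{Theorem}

\noindent The proof is given in Section~\ref{sec:existence.proof}. Throughout this section, $\cK$ denotes the cone of this basis. By Proposition~\ref{prop:standard}, it contains all the bands, and
\begin{equation}\label{eq:disjoint}
B_\mu B_\nu\in\cK\qquad\text{if }i(\mu,\nu)=0\,.
\end{equation}
Because the basis is triangular, the bound \eqref{eq:subadd} also holds for each $B_\rho$ that appears in $B_\mu B_\nu$. We will prove the following statement inductively on $N$:
\begin{equation}\tag{$H_N$}
\alpha\,B_\nu\in\cK\quad\text{for all curves }\alpha\text{ and multicurves }\nu\text{ with }i(\alpha,\nu)\le N\,.
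\end{equation}

\subsection{Polynomials in the braid transfer matrix}

\begin{Proposition}\label{prop:resolvent}
Suppose that $(H_N)$ holds, and let $i(\alpha,\nu)\le N$. Then $P^\alpha_n(\alpha)\,B_\nu$ and $B_\nu\,P^\alpha_n(\alpha)$ lie in $\cK$ for all $n$.
\end{Proposition}
\begin{proof}
The reflection fixes each $B_\nu$ and preserves $\cK$, so it is enough to treat the first product. By \eqref{eq:disjoint}, we may assume that $\nu$ crosses $\alpha$.

Let $V$ be the span of the $B_\rho$ with $i(\alpha,\rho)\le N$. In view of \eqref{eq:gluing}, we write $F$ for the left multiplication by $\alpha$ on $V$. We call an operator on $V$ positive if it preserves $\cK\cap V$. We split $V=V_0\oplus V_1$, where $V_0$ and $V_1$ are spanned by the $B_\rho$ with $i(\alpha,\rho)=0$ and $i(\alpha,\rho)>0$. On $V_1$, we define
\begin{equation}
Z\,B_\rho=A^{i(\alpha,\rho)}B_{\Omega_\alpha\rho}\,.
\end{equation}
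Both $Z$ and $Z^{-1}$ are positive. Let $D$ act as $F$ on $V_0$ and as $Z+Z^{-1}$ on $V_1$, and set $G=F-D$.

We first show that $G$ is positive. It vanishes on $V_0$. For $B_\rho\in V_1$, we write $\rho=\rho'\rho''$, where $\rho'$ collects the components that cross $\alpha$. Modulo terms with a smaller intersection number with $\alpha$, we have $B_\rho\equiv\rho'B_{\rho''}$ and $B_{\Omega^{\pm1}_\alpha\rho}\equiv(\Omega_\alpha^{\pm1}\rho')B_{\rho''}$. Proposition~\ref{prop:top} then shows that $DB_\rho$ is precisely the part of $FB_\rho$ with the maximal intersection number. The other terms make up $GB_\rho$, and they have coefficients in $\A_+$ by $(H_N)$.

Second, each $S_j(D)$ is positive. On $V_1$, it is a sum of powers of $Z$. On $V_0$, it is the multiplication by $S_j(\alpha)$, which is positive by Proposition~\ref{prop:standard} and \eqref{eq:disjoint}.

Third, the formal series $R_X=(1-tX+t^2)^{-1}$ satisfy $R_F=R_D+t\,R_F\,G\,R_D$. We expand this identity with \eqref{eq:generating}, before and after multiplying it by $1-t^2$, and find
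\begin{subequations}
\begin{align}
S_n(F)&=S_n(D)+\sum_{j=0}^{n-1}S_{n-1-j}(F)\,G\,S_j(D)\,,\label{eq:res.S}\\
\hT_n(F)&=\hT_n(D)+\sum_{j=0}^{n-1}S_{n-1-j}(F)\,G\,\hT_j(D)\,.\label{eq:res.T}
\end{align}
\end{subequations}
By induction on $n$, \eqref{eq:res.S} shows that each $S_n(F)$ is positive. On $V_1$, we have $\hT_j(D)=Z^j+Z^{-j}$ for $j\ge1$. Since $B_\nu\in V_1$, we deduce from \eqref{eq:res.T} that $\hT_n(\alpha)B_\nu\in\cK$ for all $n$. The result follows because $P_n^\alpha$ is $\hT$-positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}\label{sec:existence.proof}

The statement $(H_0)$ is a case of \eqref{eq:disjoint}. Let $N\ge1$, suppose that $(H_{N-1})$ holds, and let $i(\alpha,\nu)=N$. There are two cases.
\begin{enumerate}
\item[1)] Each component $\beta$ of $\nu$ satisfies $i(\alpha,\beta)\le N-1$. We start from $\alpha=B_\alpha$ and multiply on the right by the factors $P^\beta_{\nu_\beta}(\beta)$ of $B_\nu$, one at a time. By \eqref{eq:subadd}, every $B_\rho$ produced along the way satisfies $i(\rho,\beta)\le i(\alpha,\beta)\le N-1$ for all components $\beta$. Proposition~\ref{prop:resolvent} thus applies at each step, and $\alpha B_\nu\in\cK$.
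\item[2)] Some component $\beta$ satisfies $i(\alpha,\beta)=N$. It then has multiplicity one, and $\nu=\beta\nu'$ where $\nu'$ crosses neither $\alpha$ nor $\beta$. We have $\alpha B_\nu=(\alpha\beta)B_{\nu'}$. By (R1), $\alpha\beta$ is an $\A_+$-combination of bands, so it lies in $\cK$. Its terms do not cross $\nu'$, and \eqref{eq:disjoint} gives $\alpha B_\nu\in\cK$.
\end{enumerate}
Hence $(H_N)$ holds for all $N$. By Proposition~\ref{prop:resolvent}, the cone $\cK$ is stable under the multiplication by each $P^\alpha_n(\alpha)$, and therefore by each $B_\mu$.\qed

\section{Classification of positive bases}\label{sec:classification}

In this section, we show that the construction of Section~\ref{sec:existence} is exhaustive, first for polynomial bases, and then for triangular and natural bases on closed surfaces.

\subsection{Polynomial bases}

\begin{Theorem}\label{thm:polynomial}
Let $\Sigma$ be a surface of negative Euler characteristic other than the pair of pants. A normalised sequence in $\A[z]$ is positive on $\Sigma$ if and only if it is standard.
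\end{Theorem}
\begin{proof}
Standard sequences are positive by Theorem~\ref{thm:existence}. Conversely, let $P$ be positive. Restricting to the subalgebra generated by one curve, we see that each $P_mP_n$ is an $\A_+$-combination of the $P_j$. By (R2), we have $P_1=z$, and the $P_j$ are $\A_+$-combinations of the $\hT_m$. Hence $P_n$ and $z^n-P_n$ are both $\A_+$-combinations of the $\hT_m$. Their sum does not depend on $A$ and no cancellation is possible, so $P_n$ has integer coefficients. The last part of (R2) now shows that $S_n-P_n$ is $\hT$-positive, so that $P_n$ is multiplicity-free. Thus $P$ is admissible, and it is standard by Theorem~\ref{thm:sequences}.
\end{proof}

\subsection{Triangular and natural bases}

From here on, $\Sigma$ is closed of genus $g\ge2$. The mapping class group has $\lfloor g/2\rfloor+1$ orbits of curves, one of which consists of the non-separating curves.

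\begin{Theorem}\label{thm:closed}
Let $\Sigma$ be closed of genus $g\ge2$.
\begin{enumerate}
\item[(i)] A triangular basis is positive if and only if it is of the form \eqref{eq:product.basis}, with each $P^\gamma$ standard.
\item[(ii)] Up to rescaling, the natural positive bases are the bases in (i) for which $P^\gamma$ depends only on the orbit of $\gamma$.
\end{enumerate}
\end{Theorem}

\noindent The proof is completed in Section~\ref{sec:closed.proof}. We first reduce (ii) to (i).

\paragraph{Local bases.}
We say that a basis $\cB$ is \emph{local} if $1\in\cB$ and each $\cS_\sigma$ is spanned by a subset of $\cB$. Each element of $\cB$ then lies in some $\cS_\sigma$. For a curve $\varepsilon$, let $\cB_\varepsilon$ be the set of elements of $\cB$ that are non-constant polynomials in $\varepsilon$, and $\pi_\varepsilon$ be the coordinate projection onto their span. This projection preserves $\cK(\cB)$, and
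\begin{equation}\label{eq:projection}
\pi_\varepsilon(\varepsilon)=\varepsilon+d_\varepsilon\ \text{ for some }d_\varepsilon\in\A\,,\qquad\pi_\varepsilon(\rho)=0\ \text{ if }\varepsilon\text{ is not a component of }\rho\,.
\end{equation}
A local basis is \emph{reduced} if $\varepsilon+d_\varepsilon$ lies in $\cK(\cB)$ for every curve $\varepsilon$, and in $\cB$ for every non-separating curve. A triangular basis is clearly local and reduced.

\begin{Proposition}\label{prop:natural}
After rescaling, a natural positive basis is local and reduced.
\end{Proposition}
\begin{proof}
Let $u\in\cS_\sigma$, and let $b\in\cB$ appear in its expansion. If a curve $\delta$ crosses no curve of $\sigma$, the Dehn twist along $\delta$ fixes $u$. It thus permutes the finitely many basis elements of this expansion, up to powers of $A$. Some non-zero power of the twist therefore fixes each multicurve $\rho$ that appears in $b$, and this forces $i(\rho,\delta)=0$. Taking $\delta\in\sigma$, we see that $\rho$ does not cross $\sigma$. If $\rho$ had a component $\varepsilon\notin\sigma$, a curve dual to $\varepsilon$ in $\sigma\cup\{\varepsilon\}$ would give a contradiction. Hence $b\in\cS_\sigma$. For $\sigma=\emptyset$, this shows that $\cB$ contains a unit of $\A$. This unit is its own structure constant, so it is a power of $A$, and we rescale it to $1$. Thus $\cB$ is local.

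Let $\gamma$ and $\delta$ be curves with $i(\gamma,\delta)=1$. We write the elements of $\cB_\gamma$ as $f=\sum_af_a\hT_a(\gamma)$. We choose one with $f_1\ne0$, and an element $f'\in\cB_\delta$, of degree $m\ge1$ say. The multicurve $\varepsilon=\Omega_\gamma(\delta^m)$ has the slope $(1,m)$ in a one-holed torus, so it is a non-separating curve. By Proposition~\ref{prop:top} and \eqref{eq:projection}, we have $\pi_\varepsilon(ff')=c\,(\varepsilon+d_\varepsilon)$ with $c\ne0$. By naturality, the element $y_\eta=c\,(\eta+d_\eta)$ lies in $\cK(\cB)$ for every non-separating curve $\eta$.

Now let $f\in\cB_\gamma$ and $a\ge0$ be arbitrary, and set $\eta=\Omega^a_\gamma\delta$. The same argument gives
\begin{equation}
\pi_\eta(f\,y_\delta)=A^af_a\,y_\eta\in\cK(\cB)\,.
\end{equation}
Since $y_\eta$ is a non-zero element of the cone, $f_a$ is either zero or takes a strictly positive value at $A=1$. The leading terms therefore cannot cancel in an $\A_+$-combination of elements of $\cB_\gamma$. As $y_\gamma$ is such a combination and has degree one, $\cB_\gamma$ contains an element of degree one. By \eqref{eq:projection}, it is a multiple of $\gamma+d_\gamma$. The factor is a unit that is positive at $A=1$, so we may rescale it to $1$. This applies to each non-separating curve $\gamma$.

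Finally, let $\gamma$ be separating, and take non-separating curves $\alpha=(1,1)$ and $\beta=(0,1)$ as in \eqref{eq:four.holes}. Applying $\pi_\gamma$ to $(\alpha+d_\alpha)(\beta+d_\beta)$, we find that $A^{-2}(\gamma+d_\gamma)\in\cK(\cB)$.
\end{proof}

\begin{Proposition}\label{prop:reduced}
Let $\cB$ be a positive basis that is local and reduced. Then its elements are bracelet-positive, and it is triangular after rescaling.
\end{Proposition}
\begin{proof}
Let $f=\sum_vf_v\prod_{\gamma\in\sigma}\hT_{v_\gamma}(\gamma)$ be a non-constant element of $\cB$, and let us fix $v$. We choose a non-separating curve $\varepsilon$ that crosses every curve of $\sigma$, for instance by iterating a pseudo-Anosov map, and set $\nu=\Omega^{-v}\varepsilon$. Every component of every $\Omega^w\nu$ crosses $\sigma$. For a multicurve $\rho$, we define
\begin{equation}
\widetilde\rho=\prod_\gamma(\gamma+d_\gamma)^{\rho_\gamma}\in\cK(\cB)\,.
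\end{equation}
Then $\widetilde\nu-\nu$ only involves multicurves with a smaller intersection number with $\sigma$, so $f\widetilde\nu$ is also given by the right side of \eqref{eq:top}. Since $i(\sigma,\varepsilon)=i(\sigma,\nu)$ and $\Z^\sigma$ acts freely, the only multicurve of $f\widetilde\nu$ that can have $\varepsilon$ as a component is the one with $w=v$. Hence $\pi_\varepsilon(f\widetilde\nu)$ equals $f_v\,(\varepsilon+d_\varepsilon)$ times a power of $A$. Because $\varepsilon+d_\varepsilon\in\cB$, we conclude that $f_v\in\A_+$.

Now let $\mu$ be any multicurve, and $V_\mu$ be the span of the multicurves $\rho\le\mu$. It is spanned by the corresponding bracelets, and also by the elements $\widetilde\rho$. By the first part, no cancellation of bracelets occurs in the expansion of $\widetilde\rho$, so this expansion only involves elements of $\cB\cap V_\rho$. Thus $V_\mu$ and $V'_\mu=\sum_{\rho<\mu}V_\rho$ are both spanned by subsets of $\cB$. The quotient $V_\mu/V'_\mu$ is freely generated by $\mu$. Exactly one element of $\cB$ therefore lies in $V_\mu$ and not in $V'_\mu$, and its leading coefficient is a unit in $\A_+$. After rescaling, these elements form a triangular basis, so they exhaust $\cB$.
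\end{proof}

\subsection{Factorisation and proof of Theorem \ref{thm:closed}}\label{sec:closed.proof}

Let $\{B_\nu\}$ be a triangular positive basis with cone $\cK$. By Proposition~\ref{prop:reduced}, all the elements of $\cK$ are bracelet-positive. In particular, if $B_\rho$ appears in $u\in\cK$, then every bracelet of $B_\rho$ appears in $u$.

\begin{Lemma}\label{lem:bands}
We have $B_\gamma=\gamma$ for every curve $\gamma$. Moreover, $\cK$ contains all the bands, and each $B_\nu$ is a sum of distinct bracelets.
\end{Lemma}
\begin{proof}
We have $B_\gamma=\gamma+d_\gamma$ with $d_\gamma\in\A_+$. If $\gamma$ is non-separating, there are curves $\alpha$, $\beta$ and $\gamma'$ with $\alpha\beta=A\gamma+A^{-1}\gamma'$. The coefficient of the basis element $1$ in $B_\alpha B_\beta$ is then $-Ad_\gamma-A^{-1}d_{\gamma'}-d_\alpha d_\beta$, so $d_\gamma=0$. If $\gamma$ is separating, we take non-separating curves $\alpha$ and $\beta$ as in \eqref{eq:four.holes}. The coefficient of the empty bracelet is an integer in both $\alpha\beta$ and $\beta\alpha$. The expansions of these two products contain $A^{-2}B_\gamma$ and $A^2B_\gamma$, respectively. Thus $A^{-2}d_\gamma$ and $A^2d_\gamma$ are both integers, and $d_\gamma=0$.

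It follows that each multicurve $\nu$ lies in $\cK$, so that $B_\nu$ and $\nu-B_\nu$ are both bracelet-positive. As in the proof of Theorem~\ref{thm:polynomial}, $B_\nu$ has integer coefficients. The change of basis from the multicurves is thus independent of $A$, and the part of lowest degree in $A$ of an element of $\cK$ is again in $\cK$. Following \cite{LTY21}, we apply this to \eqref{eq:lowest} and find that $S_n(\gamma)\in\cK$ for all $n$ and $\gamma$. Each band is a product of such elements, so it lies in $\cK$. Finally, $B_\nu$ appears in the band of $\nu$, which is a sum of distinct bracelets.
\end{proof}

\begin{Lemma}\label{lem:linear}
Let $\varepsilon$ be a curve that does not cross $\rho$ and is not one of its components. Then $\varepsilon B_\rho=B_{\varepsilon\rho}$.
\end{Lemma}
\begin{proof}
The element $\varepsilon B_\rho\in\cK$ is a sum of distinct bracelets, each with the factor $\hT_1(\varepsilon)$. The basis elements that appear in it are thus of the form $\varepsilon g_1,\dots,\varepsilon g_r$, where the $g_j$ partition the bracelets of $B_\rho$. Each $\varepsilon^2g_j$ lies in $\cK$, and
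\begin{equation}
\sum_{j=1}^r\varepsilon^2g_j=S_2(\varepsilon)B_\rho+B_\rho\,.
\end{equation}
The first term on the right lies in $\cK$, so $B_\rho$ appears in $\varepsilon^2g_j$ for some $j$. All the bracelets of $B_\rho$ then belong to $g_j$, and hence $r=1$.
\end{proof}

\begin{Lemma}\label{lem:coefficients}
Let $\gamma\in\sigma$ and $u\in\cK\cap\cS_\sigma$, and write $u=\sum_a\hT_a(\gamma)\,u_a$ with $u_a\in\cS_{\sigma\setminus\{\gamma\}}$. Then $u_a\in\cK$ for all $a$.
\end{Lemma}
\begin{proof}
Let $\delta$ be dual to $\gamma$ in $\sigma$, and $N=i(\gamma,\delta)$. By Proposition~\ref{prop:top} and \eqref{eq:subadd}, we have
\begin{equation}
u\,\delta\equiv\sum_{a\in\Z}A^{aN}\,(\Omega^a_\gamma\delta)\,u_{|a|}
\end{equation}
modulo basis elements $B_\rho$ with $i(\gamma,\rho)<N$. By Lemma~\ref{lem:linear}, multiplying the basis elements of $\cS_{\sigma\setminus\{\gamma\}}$ by the curves $\Omega^a_\gamma\delta$ produces pairwise distinct basis elements. The coefficients of $u_a$ are therefore coefficients of $u\delta\in\cK$, up to powers of $A$.
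\end{proof}

\paragraph{Proof of Theorem \ref{thm:closed}.}
The bases listed in the theorem are positive by Theorem~\ref{thm:existence}. Conversely, let $\{B_\nu\}$ be triangular and positive, and define $P^\gamma$ by $B_{\gamma^n}=P^\gamma_n(\gamma)$. By Lemma~\ref{lem:bands}, this sequence is admissible, so it is standard by Theorem~\ref{thm:sequences}.

We prove \eqref{eq:product.basis} inductively on the number of distinct components of $\nu$, which we may assume to be at least two. Let $\gamma$ be one of them, and write $\nu=\gamma^n\rho$ with $\rho_\gamma=0$. We have $P^\gamma_n(\gamma)B_\rho=B_\nu+u$ for some $u\in\cK$. On the left side, the coefficient of $\hT_a(\gamma)$ is $B_\rho$ or zero. On the right side, it is a sum of two elements of $\cK$ by Lemma~\ref{lem:coefficients}, so both are multiples of $B_\rho$. With the inductive assumption, this gives
\begin{equation}
B_\nu=g_\gamma(\gamma)\prod_{\gamma'\ne\gamma}P^{\gamma'}_{\nu_{\gamma'}}(\gamma')
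\end{equation}
for some monic polynomial $g_\gamma$. Comparing these expressions for two different components, we find that $g_\gamma=P^\gamma_n$. This proves (i).

By Propositions~\ref{prop:natural} and \ref{prop:reduced}, a natural positive basis is triangular after rescaling, so (i) applies to it. A basis of the form \eqref{eq:product.basis} is natural if and only if $\gamma\mapsto P^\gamma$ is constant on each orbit, which proves (ii).\qed

\section{Conclusion}\label{sec:conclusion}

We viewed a surface cut along curves as a family of modules over the periodic Temperley--Lieb category, and used the action of the braid transfer matrices to classify positive bases of skein algebras. Positivity and invariance under the mapping class group do not single out the bracelets and the bands. On a closed surface of genus at least two, they do force each basis element to factorise over its curves, and they leave exactly the freedom described by \eqref{eq:standard}.

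\medskip
Several questions remain. We have not classified the positive bases that are neither natural nor triangular. On surfaces with boundary, our classification covers the polynomial bases only. The boundary curves are central, and the results of \cite{B20} show that they allow for more freedom. Finally, the bands have a categorical meaning \cite{Q22} and a cluster-theoretic one \cite{QS26}. It would be interesting to find such interpretations for the other standard bases, and in particular for the sequences $U^{(k)}$ with $1<k<\infty$.

\appendix

\section{Classification of admissible sequences}\label{app:sequences}

In this appendix, we complete the proof of Theorem~\ref{thm:sequences}. Let $P$ be admissible. The \emph{support} of a polynomial is its set of exponents in $x$. We say that $P_m$ \emph{occurs} in a $P$-positive polynomial $f$ if it has a non-zero coefficient in $f$. We repeatedly use the following facts.
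\begin{enumerate}
\item[(a)] If $P_m$ occurs in $f$, its support lies in that of $f$. Since $P_m$ occurs in $z^m$, its exponents have the parity of $m$.
\item[(b)] If $f$ is multiplicity-free, the $P_m$ that occur in $f$ do so once and have disjoint supports.
\item[(c)] If $P_m$ occurs in $f$, then each term that occurs in $zP_m$ also occurs in $zf$.
\end{enumerate}
We say that $P$ has the \emph{radix} $\ell\ge2$ if $P_n=S_n$ for $n<\ell$, $P_\ell=T_\ell$ and $P_{\ell+1}=zT_\ell$.

\subsection{Sequences without a radix}

\begin{Lemma}\label{lem:dichotomy}
An admissible sequence either has a radix, or equals $U^{(k)}$ for some $1\le k\le\infty$.
\end{Lemma}
\begin{proof}
Suppose that $P\ne S$, and let $\ell\ge2$ be the first index where they differ. In $zP_{\ell-1}=S_\ell+S_{\ell-2}$, the coefficient of $x^{\ell-2}$ is $2$. The term $P_\ell$ contributes at most $1$ to it, so $P_{\ell-2}=S_{\ell-2}$ occurs. Hence $S_\ell$ is $P$-positive. The $S_j$ of a given parity have nested supports, so (b) gives
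\begin{equation}
P_\ell=S_\ell-S_j\qquad\text{with }0\le j\le\ell-2\,,\quad j\equiv\ell\bmod2\,.
\end{equation}

First, let $j=\ell-2$, so that $P_\ell=T_\ell$. Besides $P_{\ell+1}$, the only term that may occur in $zT_\ell=T_{\ell+1}+T_{\ell-1}$ is $S_{\ell-1}$. If it does not occur, $P$ has the radix $\ell$. If it does, then $\ell=2$ by (a), and we have $P_2=T_2$ and $P_3=T_3$. In this case $P=\hT$, as already observed in \cite{LTY21}. Indeed, if $m\ge4$ and $P_n=\hT_n$ for $n<m$, the support of $P_m$ lies in those of both $T_1T_{m-1}$ and $T_2T_{m-2}$, and so equals $\{\pm m\}$.

Second, let $j<\ell-2$. In $zP_\ell=S_{\ell+1}+S_{\ell-1}-S_{j+1}-S_{j-1}$, the coefficient of $x^{\ell-1}$ is $2$, so $S_{\ell-1}$ occurs. The remainder $S_{\ell+1}-S_{j+1}-S_{j-1}$ has non-negative coefficients only for $j=0$. Thus $\ell=2k$ with $k\ge2$, and $P$ agrees with $U=U^{(k)}$ up to the index $2k$. Suppose that they agree below some index $m>2k$. In $zP_{m-1}=U_m+U_{m-2}$, the coefficient of $x^{m-2}$ is $2$, so $U_{m-2}$ occurs and $U_m-P_m$ is $P$-positive. The non-negative exponents of this difference lie among the $k-1$ numbers $m-2,m-4,\dots,m-2k+2$, which are all at least $3$. But each $U_n$ either has an exponent in $\{0,1\}$ or has $k$ positive exponents. Hence $P_m=U_m$, and $P=U$ by induction.
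\end{proof}

\subsection{Sequences with a radix}

Let $P$ have the radix $\ell$. The term $P_{b\ell}$ occurs in $T_\ell^b$, so its support lies in $\ell\Z$, and
\begin{equation}
q_b:=P_{b\ell}=Q_b(T_\ell)
\end{equation}
for a normalised sequence $Q$. By (a), only terms $q_c$ occur in $q_aq_b$. Hence $Q$ is admissible, and we call it the \emph{contraction} of $P$. For $0\le s<\ell$, we set
\begin{equation}
E_{s,b}=S_s\,q_b=P_sP_{b\ell}\,.
\end{equation}
This polynomial is $P$-positive, and it is multiplicity-free because the exponents of $q_b$ are at least $2\ell$ apart. With $E_{-1,b}=0$, we have
\begin{equation}\label{eq:zE}
z\,E_{s,b}=\begin{cases}E_{s+1,b}+E_{s-1,b}&0\le s\le\ell-2\,,\\2E_{\ell-2,b}+q_1q_b&s=\ell-1\,.\end{cases}
\end{equation}

\begin{Proposition}\label{prop:factor}
If $P$ has the radix $\ell$ and the contraction $Q$, then $P=\Phi_\ell(Q)$.
\end{Proposition}

We must show that $P_{b\ell+s}=E_{s,b}$. We argue inductively on the index $b\ell+s$, for all admissible sequences with a radix at once. Let us then fix $n$, and assume that the equality holds at all indices less than $n$. We first prove two lemmas under this assumption.

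\begin{Lemma}\label{lem:descent}
Let $Y$ be an admissible sequence and $1\le a<n$.
\begin{enumerate}
\item[(i)] Unless $Y$ has a radix that divides $a$, the term $Y_{a-1}$ occurs in $zY_a$.
\item[(ii)] There exist $t \ge 1$ and $b<a$ such that $Y_b$ occurs in $Y_tY_a$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $Y=U^{(k)}$, then $zY_a-Y_{a-1}$ equals $S_{a+1}$ for $a<2k$ and $Y_{a+1}$ for $a\ge2k$, and both are $Y$-positive. Otherwise $Y$ has a radix $m$. If $a=cm+s$ with $1\le s<m$, the inductive assumption gives $zY_a-Y_{a-1}=S_{s+1}Y_{cm}$. This is $Y$-positive, including for $s+1=m$, since $S_m=Y_m+Y_{m-2}$. This proves (i), and also (ii) unless $a=cm$. In this last case, (ii) follows by induction on $a$, from the same statement for the contraction of $Y$ and the index $c<a$.
\end{proof}

\begin{Lemma}\label{lem:no.split}
Let $L\ge2$, and let $Y$ be an admissible sequence such that $y_b:=Y_b(T_L)$ equals $P_{bL}$ for all $b$. Let $1\le a<n$, and let $0\le r'<r<L$ have the same parity. Suppose that $P_{r'}=S_{r'}$, and that $P_{bL+r}=S_r\,y_b$ for all $b<a$. Then $(S_r-S_{r'})\,y_a$ is not $P$-positive.
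\end{Lemma}
\begin{proof}
Suppose that it is, and take $t$ and $b$ as in Lemma~\ref{lem:descent}(ii). The polynomials
\begin{equation}
f=(S_r-S_{r'})\,y_ay_t\,,\qquad f'=S_{r'}\,y_ay_t
\end{equation}
are both $P$-positive. Their exponents are of the form $wL+j$ with $w\equiv a+t\bmod2$ and $|j|\le r$, and this expression is unique because $r<L$. We have $|j|>r'$ in $f$ and $|j|\le r'$ in $f'$.

The sum $f+f'=S_r\,y_ay_t$ is a non-negative combination of the $P$-positive polynomials $S_ry_c=P_rP_{cL}$, and it includes $S_ry_b=P_{bL+r}$. This term therefore occurs in $f$ or in $f'$. Since $b\equiv a+t\bmod2$, its exponent $bL+r'$ is missing from $f$ and its exponent $bL+r$ is missing from $f'$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
We write $n=a\ell+r$ with $0\le r<\ell$, and suppose that $P_n\ne E_{r,a}$. Then $a,r\ge1$, and $E_{r,a}-P_n$ is a non-empty sum of distinct terms $P_m$ with $m<n$ and $m\equiv n\bmod2$. Each of these terms is of the form $E_{j,b}$.

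\medskip
\emph{The case $\ell\ge3$.} We first show that, for $b<a$, no term $E_{j,b}$ occurs in any $E_{s,a}$. Suppose otherwise, fix $b$, and choose such a pair $(j,s)$ with $j$ maximal. If $j\le\ell-2$, then $E_{j+1,b}$ occurs in $zE_{s,a}$ by (c). It does not occur in $q_1q_a$, as its degree is not a multiple of $\ell$. By \eqref{eq:zE}, it thus occurs in some $E_{s',a}$, contradicting the choice of $j$. Hence $j=\ell-1$.

The support of $E_{\ell-1,b}$ contains $\ell$ consecutive integers of one parity. For $s\le\ell-2$, the longest such run in $E_{s,a}$ has length $s+1<\ell$. Thus $s=\ell-1$. Multiplying by $z$, we find that $E_{\ell-2,b}$ occurs in $2E_{\ell-2,a}+q_1q_a$, and hence in $E_{\ell-2,a}$ because $\ell\ge3$.

Now let $1\le s\le\ell-2$, and suppose that $E_{s+1,b}$ occurs in $E_{s+1,a}$ and that $E_{s,b}$ occurs in $E_{s,a}$. By (c), $E_{s-1,b}$ occurs in $E_{s+1,a}+E_{s-1,a}$. Its support meets that of $E_{s+1,b}$, so by (b) it occurs in $E_{s-1,a}$. Descending in this way, we find that $q_b$ occurs in $q_a$, which is absurd.

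It follows that $E_{r,a}-P_n$ is a sum of terms $E_{r',a}$, with $r'<r$ of the same parity as $r$. Their supports are nested, so there is exactly one, and $P_n=(S_r-S_{r'})\,q_a$. This contradicts Lemma~\ref{lem:no.split} with $L=\ell$ and $Y=Q$.

\medskip
\emph{The case $\ell=2$.} Here $n=2a+1$, and $a\ge2$ by the definition of a radix. We have $P_n=z\,(q_a-h-h')$, where $h$ and $h'$ are sums of distinct terms $q_b$ with $b<a$, and with $a-b$ even in $h$ and odd in $h'$. They are not both zero. Since $z^2=2+q_1$, we can split $zP_n$ according to the parity of the indices of its terms $q_b$, and find that
\begin{equation}
2q_a-2h-q_1h'\qquad\text{and}\qquad q_1q_a-q_1h-2h'
\end{equation}
are both $P$-positive. The first condition forces $h=0$, and forces $q_1h'$ to be a multiple of $q_a$. As $q_{b+1}$ occurs in $q_1q_b$, this gives $h'=q_{a-1}$ and $zQ_{a-1}=Q_a$. The second condition then states that $Q_{a-1}$ occurs at least twice in $zQ_a$.

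By Lemma~\ref{lem:descent}(i), $Q$ has a radix $m$ that divides $a-1$. Since $a+1<n$, the inductive assumption applies to $Q$ up to the index $a+1$. For $m\ge3$, it would give $zQ_a=Q_{a+1}+Q_{a-1}$, which we have just excluded. Hence $m=2$ and $a=2c+1$ with $c\ge1$. Let $Y$ be the contraction of $Q$, so that $y_b=Y_b(T_4)$ equals $P_{4b}$ for all $b$. Using the inductive assumption for $P$ and for $Q$, we obtain
\begin{equation}
P_{4b+3}=z\,T_2\,y_b=S_3\,y_b\quad\text{for }b<c\,,\qquad P_n=z\,(T_2-1)\,y_c=(S_3-S_1)\,y_c\,.
\end{equation}
This contradicts Lemma~\ref{lem:no.split} with $L=4$, $r=3$, $r'=1$, and with $c$ in place of $a$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:sequences}.}
Standard sequences are admissible by Proposition~\ref{prop:standard}. Conversely, by Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:factor}, an admissible sequence $P$ is either some $U^{(k)}$, or $\Phi_{\ell_1}(Q)$ with $Q$ admissible. In the second case, we repeat the argument with $Q$. If this process stops, then $P=\Phi_{\ell_1}\cdots\Phi_{\ell_d}(U^{(k)})$. Otherwise it produces an infinite list $\ell_1,\ell_2,\dots$, and $P$ agrees with the corresponding standard sequence below the index $L_d$, for every $d$.\qed

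\end{document}
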